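\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}

\newcommand{\C}{\mathbb C}
\newcommand{\V}{\mathbb V}
\newcommand{\p}{\partial}
\newcommand{\NL}{\mathcal{NL}}
\newcommand{\Dol}{\mathrm{Dol}}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\id}{id}

\title[The non-abelian Noether--Lefschetz locus via Stokes' theorem]{Isomonodromic Higgs bundles and the non-abelian Noether--Lefschetz locus via Stokes' theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

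\begin{abstract}
Let a polarized complex variation of Hodge structures be given on one fiber of a family of smooth projective varieties. Keeping its monodromy fixed, one obtains a Higgs bundle on every fiber. Answering a question of Esnault and Kerz, Hu, Sun, Yang and Zuo proved that the local system remains a variation of Hodge structures along any connected subvariety through the initial point on which these Higgs bundles vary holomorphically.

We give a short proof that uses no deformation theory of Higgs bundles. After restriction to a family of curves, holomorphicity of the quadratic differential $\tr\theta^2$ says that certain local one-forms glue on each fiber. Their exterior derivative is a sum of two squares, and Stokes' theorem makes both vanish. The proof needs only $\tr\theta^2$ to be holomorphic, and it applies to reducible local systems as well.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
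\tableofcontents

\section{Introduction}\label{sec_intro}

Let $S$ be a contractible complex manifold with a base point $0$, and let $f:X\to S$ be a proper holomorphic submersion whose fibers are connected projective manifolds. Each inclusion $X_s\subset X$ is a homotopy equivalence, and we use this to identify local systems on different fibers. A semisimple complex local system $\V$ on $X_0$ thus lives on every $X_s$, where its harmonic metric turns it into a Higgs bundle $(E_s,\theta_s)$. The resulting section
\[
\sigma_{\Dol}:S\longrightarrow M_{\Dol}(X/S),\qquad s\longmapsto[(E_s,\theta_s)],
\]
of the relative Dolbeault moduli space is the \emph{isomonodromic deformation} of $(E_0,\theta_0)$. It is usually not holomorphic.

Simpson \cite[Theorem 12.1]{Sim97} showed that it is holomorphic along the \emph{non-abelian Noether--Lefschetz locus}
\[
\NL:=\{s\in S\mid \V\text{ underlies a polarized $\C$-VHS on }X_s\}.
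\]

\begin{question}[Esnault--Kerz; see {\cite[Question 1.6]{HSYZ}}]\label{q_EK}
Suppose that $0\in\NL$. Does $\NL$ contain every analytic subvariety through $0$ along which $\sigma_{\Dol}$ is holomorphic?
\end{question}

Subvarieties may be singular or reducible. They are always understood to be connected, as the question requires: otherwise one could adjoin an arbitrary isolated point.

\subsection{The quadratic differential and the $S^1$-action}

We use just one property of the complex structure of $M_{\Dol}(X/S)$, namely that the coefficients of the characteristic polynomial of the Higgs field are holomorphic on it. This is the relative Hitchin morphism \cite[\S6]{Sim94}. Put
\[
q_s:=\tr(\theta_s^2)\in H^0(X_s,\Sym^2\Omega^1_{X_s}).
\]
We say that $q$ is \emph{holomorphic over} a subvariety $U\subset S$ if the $q_u$, $u\in U$, form a holomorphic section of $\Sym^2\Omega^1_{X_U/U}$ on $X_U:=f^{-1}(U)$. Composing with the Hitchin morphism gives
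\begin{equation}\label{eq_hitchin}
\sigma_{\Dol}|_U\text{ is holomorphic}\quad\Longrightarrow\quad q\text{ is holomorphic over }U.
\end{equation}

For $\lambda\in S^1$, let $\V_s^\lambda$ be the semisimple local system that corresponds to $(E_s,\lambda\theta_s)$.

\begin{thm}\label{thm_circle}
Let $\V$ be semisimple, and suppose that $q$ is holomorphic over a closed analytic subvariety $U\subset S$. Then, for each $\lambda\in S^1$, the isomorphism class of $\V_u^\lambda$ does not depend on $u\in U$.
\end{thm}

\subsection{The non-abelian Noether--Lefschetz locus}

The positive answer to Question~\ref{q_EK} is the main theorem of Hu, Sun, Yang and Zuo. In the statement below $\V$ need not be irreducible.

\begin{thm}[{\cite[Theorem 1.7]{HSYZ}}]\label{thm_main}
Suppose that $\V$ underlies a polarized $\C$-VHS on $X_0$. If $\sigma_{\Dol}$ is holomorphic along a closed analytic subvariety $U\subset S$ containing $0$, then $U\subset\NL$.
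\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm_main} via Theorem~\ref{thm_circle}]
Fix $\lambda\in S^1$ of infinite order. By Simpson's criterion (Lemma~\ref{lem_simpson}), $\V$ is semisimple, and $s\in\NL$ if and only if $\V_s^\lambda\cong\V$. For $u\in U$, the implication \eqref{eq_hitchin} and Theorem~\ref{thm_circle} give $\V_u^\lambda\cong\V_0^\lambda\cong\V$.
\end{proof}

The conclusion therefore holds as soon as $q$ is holomorphic over $U$.

\subsection{Earlier work and organization of the paper}

There are two proofs of Theorem~\ref{thm_main} in \cite{HSYZ}. One computes obstruction classes to all orders. The shorter one, prompted by a question of Kerz, passes through the $S^1$-action, and the deduction just given is taken from it. To control that action, \cite{HSYZ} expands the harmonic metric and the Higgs bundle in terms of a Beltrami differential, expresses holomorphicity by gauge equations, solves these to obtain a Cauchy--Riemann criterion, and then constructs a gauge transformation of the rotated connections (Sections 2, 3.2 and 4.1 there). Theorem~\ref{thm_main} also follows from the later absolute lifting theorem of Hu, Shi and Zuo \cite[Theorem A]{HShZ}, which covers semisimple local systems. Like us, they prove that components of $\nabla\theta$ and $\theta\wedge\theta$ vanish on the total space. They deduce this from the same first-order deformation theory, after a reduction to stable summands.

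Here all of that deformation theory is replaced by Proposition~\ref{prop_curves}, whose proof consists of one differentiation and one change of coordinates. We never identify a tangent space to a moduli space, nor lift a map into the coarse moduli space to a family of bundles.

The identity \eqref{eq_bochner} in that proof is an instance of the Bochner formula of Siu and Sampson \cite{Siu,Sam}. The same positivity underlies Toledo's theorem that the energy is plurisubharmonic on Teichm\"uller space \cite{Tol}; see also \cite{KWZ,Hua}. To\v si\'c \cite{Tos} described the degenerate directions of the energy by equations of which our $P=R=0$ is a coordinate form, and related them to the action of $\lambda=i$. Collier, Toulisse and Wentworth \cite[Theorems B and C]{CTW} identified them with the complex tangencies of $\sigma_{\Dol}$. Since $q$ is the differential of the energy, Theorem~\ref{thm_circle} for irreducible local systems on curves could also be assembled from these works and \cite[Theorem 1.5]{HSYZ}. Our contribution is the observation that holomorphicity of $q$ is a gluing condition, so that no variation formula is needed. Restriction to curves is a standard device; Lam and Litt \cite{LL} use it together with $q$ in a related problem. We do not treat the results of \cite{HSYZ} over Artin rings, or the converse part of their Theorem 1.5.

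Section~\ref{sec_harm} recalls the classical facts on harmonic metrics, and Section~\ref{sec_proof} proves Theorem~\ref{thm_circle}. Appendix~\ref{sec_app} contains two routine points: the differentiable dependence of harmonic metrics on a parameter, and the case where $f$ has projective fibers without being a projective morphism.

\section*{Notations}

\begin{itemize}
\item $(V,D)$ is the smooth flat bundle of $\V$. A Hermitian metric $h$ on $V$ gives a unique splitting $D=\nabla+\Psi$, with $\nabla$ a unitary connection and $\Psi$ a self-adjoint $\End V$-valued one-form. We put $\theta:=\Psi^{1,0}$, so that $\Psi=\theta+\theta^*$. We also write $\nabla$ for the covariant exterior derivative on $\End V$-valued forms, and $|A|^2:=\tr(AA^*)$.
\item For a coordinate vector field $\p_i$, we write $\Psi_i:=\Psi(\p_i)$ and $\nabla_i:=\nabla_{\p_i}$. Thus $(\Psi_z)^*=\Psi_{\bar z}$ and $(\nabla_zA)^*=\nabla_{\bar z}(A^*)$.
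\item $\Delta\subset\C$ is an open disc with coordinate $t$.
\end{itemize}

\section{Harmonic metrics and the $S^1$-action}\label{sec_harm}

Let $(V,D)$ be a flat bundle on a complex manifold $Y$, and let $h$ be any Hermitian metric. The self-adjoint and skew-adjoint parts of $D^2=0$ are $\nabla\Psi=0$ and $F=-\Psi\wedge\Psi$, where $F$ is the curvature of $\nabla$. In coordinates, with barred or unbarred indices,
\begin{equation}\label{eq_flat}
\nabla_i\Psi_j=\nabla_j\Psi_i,\qquad F_{ij}=-[\Psi_i,\Psi_j].
\end{equation}
In particular $\nabla\theta=-\nabla\theta^*$, and so this form has type $(1,1)$. For $\lambda\in S^1$ put
\[
D_\lambda:=\nabla+\lambda\theta+\bar\lambda\theta^*.
\]
Expanding the square and using these identities, we find
\begin{equation}\label{eq_curv}
D_\lambda^2=(\lambda-\bar\lambda)\,\nabla\theta+(\lambda^2-1)\,\theta\wedge\theta+(\bar\lambda^2-1)\,\theta^*\wedge\theta^*.
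\end{equation}

We call $h$ \emph{harmonic} if $\nabla\theta=0$ and $\theta\wedge\theta=0$. Then $E=(V,\nabla^{0,1})$ is a holomorphic bundle with Higgs field $\theta$. By \eqref{eq_curv}, each $D_\lambda$ is flat. The metric $h$ is harmonic for $D_\lambda$ too, with Higgs bundle $(E,\lambda\theta)$. We denote the local system of $D_\lambda$ by $\V^\lambda$.

\begin{thm}[{Donaldson \cite{Don}, Corlette \cite{Cor}; see \cite[\S1]{Sim92}}]\label{thm_corlette}
Let $Y$ be a compact connected K\"ahler manifold. A metric $h$ is harmonic if and only if $\nabla^*\Psi=0$, where $\nabla^*$ is the formal adjoint of $\nabla$. A harmonic metric exists if and only if $\V$ is semisimple, and it is unique up to an automorphism of $(V,D)$.
\end{thm}

For such $Y$, it follows that $\V^\lambda$ is semisimple, and that neither $\tr(\theta^2)$ nor the isomorphism class of $\V^\lambda$ depends on the harmonic metric. Both are compatible with restriction to a closed complex submanifold, since a harmonic metric restricts to a harmonic metric.

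We recall the proof of the following criterion for completeness.

\begin{lemma}[{Simpson \cite[Lemma 4.1 and Corollary 4.2]{Sim92}}]\label{lem_simpson}
Let $Y$ be a compact connected K\"ahler manifold, and let $\lambda\in S^1$ have infinite order. Then $\V$ underlies a polarized $\C$-VHS if and only if $\V$ is semisimple and $\V^\lambda\cong\V$.
\end{lemma}

\begin{proof}
A polarized $\C$-VHS on $(V,D)$ amounts to a metric $h$ and an orthogonal $\nabla$-parallel decomposition $V=\bigoplus V^p$ such that $\theta$ maps $V^p$ to $V^{p-1}$. The polarization is $\bigoplus(-1)^ph|_{V^p}$. Given these data and $\mu\in S^1$, the automorphism acting by $\mu^{-p}$ on $V^p$ carries $D$ to $D_\mu$. Hence every $D_\mu$ is flat, and $h$ is harmonic by comparing types in \eqref{eq_curv}. So $\V$ is semisimple and $\V^\lambda\cong\V$.

Conversely, let $g:(V,D)\to(V,D_\lambda)$ be an isomorphism. By the uniqueness in Theorem~\ref{thm_corlette}, we may take $g$ unitary. Then $\nabla g=0$ and $g\theta g^{-1}=\lambda\theta$. Thus $g$ has constant eigenvalues, its eigenbundles $V_\mu$ are orthogonal and parallel, and $\theta$ maps $V_\mu$ to $V_{\lambda\mu}$. Since $\lambda$ has infinite order, we can choose integers $p(\mu)$ with $p(\lambda\mu)=p(\mu)-1$. Take $V^p:=\bigoplus_{p(\mu)=p}V_\mu$.
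\end{proof}

\section{Holomorphicity of the quadratic differential}\label{sec_proof}

\subsection{The case of curves}

In this subsection $\nabla$, $\Psi$, $\theta$ and $D_\lambda$ are formed on the total space of the family.

\begin{proposition}\label{prop_curves}
Let $C\to\Delta$ be a smooth proper family of Riemann surfaces. Let $(V,D)$ be a flat bundle on $C$, with a metric $h$ of class $\mathcal C^3$ that is harmonic on every fiber. If $q$ is holomorphic over $\Delta$, then for each $\lambda\in S^1$ the flat bundles $(V,D_\lambda)|_{C_t}$, $t\in\Delta$, have the same monodromy.
\end{proposition}

\begin{proof}
In local holomorphic coordinates $(z,t)$ on $C$ we have $q=\tr(\Psi_z^2)\,dz^2$, and the two hypotheses read
\begin{equation}\label{eq_hyp}
\nabla_{\bar z}\Psi_z=0,\qquad \p_{\bar t}\tr(\Psi_z^2)=0.
\end{equation}
Put
\[
P:=\nabla_{\bar t}\Psi_z,\qquad R:=[\Psi_z,\Psi_t],\qquad \alpha:=\tr(\Psi_tP)\,dz,
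\]
and regard $\alpha$ as a local one-form on a fixed fiber.

\medskip\noindent
\textbf{Step 1: $d\alpha$ is a sum of squares.} By \eqref{eq_flat},
\[
\nabla_{\bar z}\Psi_t=\nabla_t\Psi_{\bar z}=P^*,\qquad F_{\bar z\bar t}=-[\Psi_{\bar z},\Psi_{\bar t}]=R^*.
\]
Since $\nabla_{\bar z}\Psi_z=0$, commuting the two derivatives gives $\nabla_{\bar z}P=[F_{\bar z\bar t},\Psi_z]=[R^*,\Psi_z]$. Therefore
\begin{equation}\label{eq_bochner}
\p_{\bar z}\tr(\Psi_tP)=\tr(P^*P)+\tr\bigl(\Psi_t[R^*,\Psi_z]\bigr)=|P|^2+|R|^2.
\end{equation}
That is, $d\alpha=(|P|^2+|R|^2)\,d\bar z\wedge dz$.

\medskip\noindent
\textbf{Step 2: $\alpha$ is globally defined on the fiber.} The coordinate vector fields of a second chart $(w,t)$ are $b\,\p_z$ and $\p_t+c\,\p_z$, with $b$ and $c$ holomorphic. On the fiber, $dz=b\,dw$. Marking the quantities of the second chart by primes, we have
\[
\Psi_t'=\Psi_t+c\,\Psi_z,\qquad P'=(\nabla_{\bar t}+\bar c\,\nabla_{\bar z})(b\,\Psi_z)=bP.
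\]
Hence, by \eqref{eq_hyp},
\[
\alpha'-\alpha=c\,\tr(\Psi_zP)\,dz=\tfrac12\,c\;\p_{\bar t}\tr(\Psi_z^2)\,dz=0.
\]

\medskip\noindent
\textbf{Step 3: Stokes' theorem.} The integral of $d\alpha$ over the compact fiber is zero, so $P=R=0$ by Step 1. This holds on every fiber. As $\theta=\Psi_z\,dz+\Psi_t\,dt$, we obtain $\theta\wedge\theta=R\,dz\wedge dt=0$, hence also $\theta^*\wedge\theta^*=0$, and
\[
\nabla\theta=P\,d\bar t\wedge dz+P^*\,d\bar z\wedge dt+(\nabla_{\bar t}\Psi_t)\,d\bar t\wedge dt=(\nabla_{\bar t}\Psi_t)\,d\bar t\wedge dt.
\]
By \eqref{eq_curv}, the curvature of $D_\lambda$ is a multiple of $d\bar t\wedge dt$. So $D_\lambda$ is flat on the preimage of any real line segment $[t_0,t_1]\subset\Delta$. This preimage is diffeomorphic to $C_{t_0}\times[0,1]$, and the monodromies at its two ends therefore agree.
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem~\ref{thm_circle}]
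By resolution of singularities, each irreducible component of $U$ is the image of a connected complex manifold. Any two points of $U$ are thus joined by a finite chain of holomorphic discs $\Delta\to U$. Pulling back the family, we may assume that $U=S=\Delta$. It suffices to show that the class of $\V^\lambda_t$ is locally constant, so we may shrink $\Delta$ around any of its points. We may also assume that the fibers have dimension $n\geq1$.

Suppose that $f$ is projective, say $X\subset\mathbb P^N\times\Delta$. By Bertini's theorem, a general linear subspace $\Lambda$ of codimension $n-1$ meets a given fiber transversally in a connected curve. After shrinking, $C:=X\cap(\Lambda\times\Delta)$ is a smooth proper family of curves. The maps $\pi_1(C_t)\to\pi_1(X_t)$ are surjective by the Lefschetz hyperplane theorem, and they are all identified with $\pi_1(C)\to\pi_1(X)$.

In particular $\V|_C$ is semisimple. After shrinking again, it has a fiberwise harmonic metric of class $\mathcal C^3$ (Lemma~\ref{lem_smooth}). By the remarks following Theorem~\ref{thm_corlette}, the quadratic differential of this metric is the restriction of $q$, hence holomorphic, and the local system of $D_\lambda|_{C_t}$ is $\V_t^\lambda|_{C_t}$. Proposition~\ref{prop_curves} now shows that the representations $\V_t^\lambda$ of $\pi_1(X)$ become isomorphic when pulled back to $\pi_1(C)$. By surjectivity, they are isomorphic.

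This proves the theorem for projective morphisms, the setting in which Simpson constructs $M_{\Dol}(X/S)$. If only the fibers are assumed projective, the theorem follows from this case by continuity; see Section~\ref{sec_nonproj}.
\end{proof}

\appendix

\section{Harmonic metrics in families}\label{sec_app}

\subsection{Dependence on the parameter}

The next lemma is the usual application of the implicit function theorem, going back to Eells and Lemaire \cite{EL}. Compare \cite[\S4]{Tos} and \cite[Appendix B]{HSYZ}. We do not need real-analyticity.

\begin{lemma}\label{lem_smooth}
Let $Y\to\Delta$ be a smooth proper family of connected K\"ahler manifolds, and let $(V,D)$ be a semisimple flat bundle on $Y$. Over a neighborhood of any point of $\Delta$, there is a metric of class $\mathcal C^3$ on $V$ that is harmonic on every fiber.
\end{lemma}

\begin{proof}
Call the point $0$. Taking direct sums, we may assume that $(V,D)$ is irreducible. Write $Y=Y_0\times\Delta$ as smooth manifolds, with $(V,D)$ pulled back from $Y_0$. Near $0$, choose K\"ahler metrics on the fibers that depend smoothly on $t$, with volume forms $\vol_t$. For curves any smooth family of conformal metrics will do; in general see \cite[Theorem 15]{KS}.

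Let $h_0$ be harmonic on $Y_0$. For an $h_0$-self-adjoint endomorphism $a$, split $e^{-a}\circ D\circ e^a=\nabla^a+\Psi^a$ with respect to $h_0$, and put
\[
\mathcal F(t,a):=\bigl((\nabla^a)^*\Psi^a\bigr)\,\vol_t,
\]
the formal adjoint being taken for the K\"ahler metric of $Y_t$. By Theorem~\ref{thm_corlette}, $\mathcal F(t,a)=0$ exactly when $h_0(e^{-a}\cdot,e^{-a}\cdot)$ is harmonic for $D$ on $Y_t$.

Let $\mathcal B^k$ be the space of self-adjoint endomorphisms $a$ of H\"older class $\mathcal C^{k,1/2}$ with $\int\tr(a)\,\vol_0=0$. The form $\tr\mathcal F=(d^*\tr\Psi^a)\,\vol_t$ has integral zero, so $\mathcal F/\vol_0$ is a smooth map $\Delta\times\mathcal B^3\to\mathcal B^1$. To first order in $a$, we have $\nabla^a=\nabla+[\Psi,a]$ and $\Psi^a=\Psi+\nabla a$. The derivative in $a$ at $(0,0)$ is therefore
\[
La=\nabla^*\nabla a+\sum_j[\Psi(e_j),[\Psi(e_j),a]],
\]
where $(e_j)$ is a real orthonormal tangent frame. This operator is elliptic and self-adjoint, and
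\[
\langle La,a\rangle_{L^2}=\|\nabla a\|^2_{L^2}+\|[\Psi,a]\|^2_{L^2}.
\]
Its kernel consists of the flat self-adjoint endomorphisms, so it is $\mathbb R\cdot\id$ by Schur's lemma. Hence $L:\mathcal B^3\to\mathcal B^1$ is an isomorphism. The implicit function theorem gives a smooth map $t\mapsto a(t)\in\mathcal B^3$ with $\mathcal F(t,a(t))=0$, and the corresponding metric is $\mathcal C^3$ on the total space.
\end{proof}

\subsection{Proper families with projective fibers}\label{sec_nonproj}

We finish the proof of Theorem~\ref{thm_circle} for $f:X\to\Delta$ with projective fibers.

First, $f$ is locally projective over a dense open subset of $\Delta$. Indeed, $H^2(X,\mathbb Z)$ is countable, so some class $\xi$ in it is ample on uncountably many fibers. Since the Hodge numbers of the fibers are constant, $R^2f_*\mathcal O_X$ is a vector bundle with fibers $H^2(X_t,\mathcal O_{X_t})$. The image of $\xi$ in $H^2(X,\mathcal O_X)=H^0(\Delta,R^2f_*\mathcal O_X)$ has uncountably many zeros, so it vanishes. Thus $\xi$ is the first Chern class of a holomorphic line bundle on $X$. This bundle is ample on some fiber, hence relatively ample near that fiber. The same argument applies over every subdisc, which gives density.

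By Lemma~\ref{lem_smooth}, near each fiber the connection $D_\lambda$ can be taken with coefficients of class $\mathcal C^2$. For $\gamma\in\pi_1(X)$, the trace of $\gamma$ on $\V_t^\lambda$ is therefore a $\mathcal C^1$ function of $t$. By the projective case its differential vanishes on a dense set, so it is constant. A semisimple representation is determined by its character, and the theorem follows. \qed

\end{document}
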